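\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}^{N-1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The Large Frequency Limit for Reaction-Diffusion Problems on Time-Periodic Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
The principal Dirichlet eigenvalue $\mu(\omega)$ of the heat operator is considered on a bounded domain in $\R^N$ which moves periodically with frequency $\omega$. We prove that, as $\omega\to\infty$, it has exact order $1$, $\omega$ or $\omega^2$. The first case occurs when the domains have a common point, the second when only their closures do, and the third otherwise. In the first and third cases we obtain two-term expansions, with no convexity or non-degeneracy assumption. In the second case we find the limit of $\mu(\omega)/\omega$ for convex domains, and show that it need not exist for non-convex ones. For moving intervals this settles the parameter range left open by Allwright.

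\section{Introduction}
Let $\Omega(s)\subset\R^N$ be a bounded, connected domain which depends $1$-periodically on $s$, and let it move with period $T=2\pi/\omega$. We are concerned with non-negative solutions of
\begin{equation}\label{eq_psi}
\frac{\partial\psi}{\partial t}=D\nabla^2\psi+f(\psi)\quad\text{in }\Omega(t/T),\qquad \psi=0\quad\text{on }\partial\Omega(t/T),
\end{equation}
where $f$ is linear or of monostable type. This models a population in an oscillating habitat with hostile surroundings. Allwright \cite{All} showed that the outcome is decided by a principal periodic eigenvalue $\mu=\mu(\omega)$: the population persists if $f'(0)>\mu$ and dies out if $f'(0)<\mu$. She also proved that $\mu$ is non-decreasing in $\omega$, and found its limit as $\omega\to0$.

Much less is known as $\omega\to\infty$. For periodic coefficients on a fixed domain, the limit is found by averaging in time \cite{Nad,LLPZ}. This does not apply to \eqref{eq_psi}, because fixing the domain produces a drift of size $\omega$. To our knowledge the best result is \cite[Theorem 6]{All}, which treats the intervals
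\begin{equation}\label{eq_interval}
\Omega(s)=\bigl(A_0a(s),\,A_0a(s)+L_0l(s)\bigr).
\end{equation}
For non-constant $a$, it gives constants $C_1,C_2$ such that $\mu$ is bounded if $A_0/L_0<C_1$ and has order $\omega^2$ if $A_0/L_0>C_2$. For $l\equiv1$ and $a(s)=\sin2\pi s$, the range $\frac12\le A_0/L_0\le\frac4\pi$ is left as an open question in \cite[Example 4]{All}.

Here we determine the order of $\mu$ for every sufficiently smooth periodic domain, in every dimension. Write $\lambda(U)$ for the first Dirichlet eigenvalue of $-\nabla^2$ on $U$, and put
\[
\Omega_*=\bigcap_s\Omega(s),\qquad \Gamma=\bigcap_s\overline{\Omega(s)}.
\]
Our main result, proved in Section \ref{sec_main}, is that exactly three types of behaviour occur as $\omega\to\infty$.
\begin{enumerate}
\item If $\Omega_*\ne\emptyset$, then (Theorem \ref{thm_bounded})
\[
\mu(\omega)=D\lambda(\Omega_*)-D\Theta\sqrt{4\pi D/\omega}+o(\omega^{-1/2}).
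\]
The constant $\Theta$ is an integral over $\partial\Omega_*$, and is positive unless the domain is at rest.
\item If $\Omega_*=\emptyset$ and $\Gamma\ne\emptyset$, then $c\,\omega\le\mu(\omega)\le C\omega$ for some $c,C>0$. For convex domains $\mu(\omega)/\omega$ has a limit, which we identify (Theorem \ref{thm_linear}). For non-convex $C^\infty$ domains the limit may fail to exist (Theorem \ref{thm_nolimit}).
\item If $\Gamma=\emptyset$, then (Theorem \ref{thm_quadratic})
\begin{equation}\label{eq_quadratic}
\mu(\omega)=\frac{\cE}{4D}\Bigl(\frac{\omega}{2\pi}\Bigr)^2+\frac{a_1\cA}{(4D)^{1/3}}\Bigl(\frac{\omega}{2\pi}\Bigr)^{4/3}+o(\omega^{4/3}).
\end{equation}
Here $\cE>0$ is the least mean square speed of a path $\gamma(s)\in\overline{\Omega(s)}$, $\cA>0$ is the least mean of $|\ddot\gamma|^{2/3}$ among the minimisers, and $-a_1=-2.338\ldots$ is the first zero of the Airy function.
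\end{enumerate}
In Section \ref{sec_examples} we deduce that for \eqref{eq_interval} there is a single explicit threshold, at which $\mu$ grows linearly. In the sinusoidal example it is $A_0/L_0=\frac12$. Section \ref{sec_nonlinear} gives the consequence for the nonlinear equation.

Several ingredients have precedents. The variational formula of Section \ref{sec_var} is a version, for moving domains, of a formula of Bogosel, Mazari-Fouquer and Nadin \cite{BMN}, which builds on \cite{Nad}. It has the form of the Benamou--Brenier formula for entropic transport \cite{GLR}. Our treatment of $\cE$ follows Mather's theory of minimising measures \cite{Mat}. Airy corrections are known for the heat kernel outside a fixed convex obstacle \cite{IK,Hsu} and for Brownian motion above a concave barrier \cite{FS}. The term of order $\omega^{-1/2}$ is related to the boundary correction for discretely observed diffusions \cite{Che,Sie,GM}.

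\section{Principal periodic eigenvalue $\mu$}\label{sec_prelim}
We assume throughout that $\Omega(s)=X(\Omega_0,s)$, where $\Omega_0$ is a bounded, connected $C^{2+\alpha}$ domain, $X$ is $C^{2+\alpha}$ in all variables and $1$-periodic in $s$, and each $X(\cdot,s)$ is a diffeomorphism on a neighbourhood of $\overline{\Omega_0}$. For \eqref{eq_interval} this is the regularity assumed in \cite[Theorem 6]{All}. Our small parameter is
\[
\eps=\sqrt{2DT}=\sqrt{4\pi D/\omega}.
\]

For some $r_0>0$, the signed distance to $\partial\Omega(s)$, taken positive inside, is $C^2$ in $(x,s)$ wherever its modulus is less than $4r_0$. Compose it with a smooth non-decreasing function which is the identity on $[-2r_0,2r_0]$ and is locally constant outside $[-3r_0,3r_0]$. This gives $d\in C^2(\R^{N+1})$ with $\Omega(s)=\{d(\cdot,s)>0\}$. Put $n=\nabla d$, which is the inward unit normal near the boundary. Uniformly in $x$ and $s$,
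\begin{equation}\label{eq_taylor}
d(x+z,s)=d(x,s)+z\cdot n(x,s)+O(|z|^2).
\end{equation}
The set $\Omega_*=\{\min_sd(\cdot,s)>0\}$ is open. For $x\in\Gamma$ we define the set of contact times
\[
Z_x=\{s\in\R:x\in\partial\Omega(s)\}.
\]
It is closed and $1$-periodic, and it is non-empty if $x\notin\Omega_*$.

By \cite[Theorem 1]{CL}, the problem has a positive periodic eigenfunction. By \cite[Lemma 2]{All}, reversing time does not change the eigenvalue. So there are positive $1$-periodic functions $\phi,\hat\phi$, which are $C^{2,1}$ up to the boundary and vanish there, such that
\begin{equation}\label{eq_eigen}
\phi_s+\tfrac12\eps^2\nabla^2\phi+\mu T\phi=0,\qquad
-\hat\phi_s+\tfrac12\eps^2\nabla^2\hat\phi+\mu T\hat\phi=0\qquad\text{in }\Omega(s).
\end{equation}
We extend them by zero. Let $W$ be standard Brownian motion in $\R^N$. It\^o's formula gives
\begin{equation}\label{eq_FK}
\phi(x,s)=e^{\mu Tt}\,\E\bigl[\phi(x+\eps W_t,s+t);\ x+\eps W_{t'}\in\Omega(s+t')\text{ for }0\le t'\le t\bigr].
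\end{equation}
We call the event in \eqref{eq_FK} \emph{survival}. Any $x\notin\Omega(s)$ lies in a closed ball of radius $r_0$ disjoint from $\Omega(s)$. Therefore, as $\eps\to0$,
\begin{equation}\label{eq_half}
\PP\bigl(x+\eps W_t\in\Omega(s)\bigr)\le\tfrac12+o(1)\qquad\text{uniformly for }s\in\R,\ x\notin\Omega(s),\ 0<t\le2.
\end{equation}

\begin{lemma}\label{lem_path}
Let $x\in\Gamma$, and let $y:J\to\R^N$ be continuous on a compact interval. If $y(s)\cdot n(x,s)>0$ on $Z_x\cap J$, then for all small $\eps$ we have $x+\eps y(s)\in\Omega(s)$ throughout $J$. If $y(s)\cdot n(x,s)<0$ at some point of $Z_x\cap J$, then this fails for all small $\eps$.
\end{lemma}
\begin{proof}
In the first case $y\cdot n\ge c>0$ on a neighbourhood of $Z_x\cap J$, and $d(x,\cdot)$ has a positive lower bound on the rest of $J$. Both statements now follow from \eqref{eq_taylor}.
\end{proof}

\section{A variational formula for $\mu$}\label{sec_var}
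A path $\gamma\in H^1_{loc}$ is \emph{admissible} if $\gamma(s)\in\overline{\Omega(s)}$ for all $s$. A \emph{flow} is a random admissible path on $\R$ such that $\gamma(\cdot+1)$ has the same law as $\gamma$, and
\[
\cK(\gamma):=\av{|\dot\gamma|^2}<\infty,\qquad\text{where }\av F=\E\int_0^1F\,ds.
\]
Inside $\av\cdot$, functions of $(x,s)$ are evaluated at $(\gamma(s),s)$. We shall often use the following consequence of stationarity. If $F(s)=F(\gamma(s),\dot\gamma(s),s)$ is absolutely continuous, $F$ is $1$-periodic in its last argument, and $\av{|F|+|\dot F|}<\infty$, then $\av{\dot F}=0$.

If $\gamma(s)$ has density $u(\cdot,s)^2$ with $0\le u\in L^2(0,1;H^1(\R^N))$, we put $\cI(\gamma)=\int_0^1\!\int|\nabla u|^2\,dx\,ds$. Otherwise we put $\cI(\gamma)=\infty$.

\begin{theorem}\label{thm_var}
For every $\omega>0$,
\begin{equation}\label{eq_var}
\frac{\mu}{D}=\min\bigl\{\cI(\gamma)+\eps^{-4}\cK(\gamma):\gamma\text{ is a flow}\bigr\}.
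\end{equation}
\end{theorem}
\begin{proof}
Let $w=(\phi\hat\phi)^{1/2}$ and $S=\frac12\log(\phi/\hat\phi)$. Equations \eqref{eq_eigen} give
\begin{equation}\label{eq_wS}
-\nabla^2w=\Bigl(\frac\mu D+2\eps^{-2}S_s+|\nabla S|^2\Bigr)w,\qquad (w^2)_s+\nabla\cdot(\eps^2w^2\nabla S)=0.
\end{equation}
By Hopf's lemma, $\phi$ and $\hat\phi$ are comparable to $d$. So, with constants depending on $\eps$,
\[
w\le Cd,\qquad |S|+|\nabla w|\le C,\qquad |S_s|+|\nabla S|\le C/d.
\]
The integral $\int w^2dx$ is independent of $s$, and we normalise it to be $1$.

Let $\gamma$ be a flow with $\cI(\gamma)<\infty$, and suppose first that $d(\gamma(s),s)\ge c>0$. Expanding $\int|\nabla u-u\nabla w/w|^2\ge0$ gives $\int|\nabla u|^2\ge-\int u^2\nabla^2w/w$. Since $\av{S_s+\dot\gamma\cdot\nabla S}=0$, it follows that
\begin{equation}\label{eq_square}
\cI(\gamma)\ge\frac\mu D+\av{2\eps^{-2}S_s+|\nabla S|^2}
=\frac\mu D+\av{|\nabla S-\eps^{-2}\dot\gamma|^2}-\eps^{-4}\cK(\gamma).
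\end{equation}
Thus $\cI+\eps^{-4}\cK\ge\mu/D$. For a general flow, apply this to $\gamma+\delta\tilde n(\gamma,s)$, where $\tilde n$ is a smooth periodic field uniformly close to $n$, and let $\delta\to0$.

To obtain equality, let $\gamma(0)$ have density $w(\cdot,0)^2$ and solve $\dot\gamma=\eps^2\nabla S(\gamma,s)$ in both time directions. By \eqref{eq_wS} and Liouville's formula, the solutions which exist up to time $s$ have density at most $w(\cdot,s)^2$ at that time. Now $|\frac{d}{ds}\log d(\gamma,s)|\le C/d^2$, and $w^2/d^2$ is bounded. So $\log d(\gamma,s)$ has finite expected variation on bounded time intervals, and almost no solution reaches the boundary. Hence $\gamma(s)$ has density $w(\cdot,s)^2$ for all $s$, and $\gamma$ is a flow. The bounds above justify both $\int|\nabla w|^2=-\int w\nabla^2w$ and $\av{S_s+\dot\gamma\cdot\nabla S}=0$. Therefore \eqref{eq_square} is an equality for this flow, and its square term vanishes.
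\end{proof}

In particular $\mu$ is a non-decreasing, concave function of $\omega^2$, and so is continuous. Flows made of constant paths show that $0<\mu\le D\lambda(\Omega_*)$ when $\Omega_*\neq\emptyset$, as in \cite[Theorem 2]{All}.

\section{Asymptotic behaviour of $\mu(\omega)$ as $\omega\to\infty$}\label{sec_main}
\subsection{Domains with a common point}
Suppose that $\Omega_*\ne\emptyset$. A point of $\partial\Omega_*$ is absorbing only at its contact times, and the following quantity measures the effect of this. Let $B$ be standard Brownian motion in $\R$. For a closed, non-empty, $1$-periodic set $Z\subset\R$, define
\begin{equation}\label{eq_beta}
\tau_s=\inf\{t\ge0:s+t\in Z,\ B_t\le0\},\qquad \beta(Z)=\int_0^1\E|B_{\tau_s}|\,ds.
\end{equation}
The time $\tau_s$ is almost surely finite, since a centred random walk oscillates. Let
\[
\beta_0=-\zeta(1/2)/\sqrt{2\pi}=0.5825\ldots,
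\]
where $\zeta$ is the Riemann zeta function.

\begin{lemma}\label{lem_beta}
We have $\E|B_{\tau_s}|=\lim_{m\to\infty}\E[B_m^+;\tau_s>m]$. Moreover $\beta(Z)\le\beta_0$, with equality if $Z$ has one point in each period, and $\beta(Z)>0$ if $Z\ne\R$.
\end{lemma}
\begin{proof}
By optional stopping, $\E[B_m;\tau_s>m]=\E[|B_{\tau_s}|;\tau_s\le m]$. If $\tau_s>m$, then $B$ is positive somewhere in $[m-1,m]$, so $\E[B_m^-;\tau_s>m]\le C\,\PP(\tau_s>m-1)\to0$. This proves the first claim, which shows that enlarging $Z$ cannot increase $\beta(Z)$. If $s\notin Z$, then $B$ is negative at the first contact time with probability $\frac12$. This gives the last claim.

Since $\beta$ is invariant under translations of $Z$, it remains to compute $\beta(\mathbb Z)$. Let $p(y)=\E|y+B_j|$, where $j$ is the first non-negative integer with $y+B_j\le0$. For $y>0$ this is the mean overshoot of a standard Gaussian random walk. It is bounded, and it tends to $\beta_0$ as $y\to\infty$ \cite{Che,Sie}. The continuous function $\bar p(y)=\int_0^1\E p(y+B_t)\,dt$ satisfies, in the sense of distributions,
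\[
\tfrac12\bar p''(y)=\E p(y+B_1)-p(y)=0\qquad\text{for }y>0.
\]
It also tends to $\beta_0$, so it is constant on $[0,\infty)$. Hence $\beta(\mathbb Z)=\bar p(0)=\beta_0$.
\end{proof}

The set $\Omega_*$ may have corners, cusps and infinitely many components. However, at each $y\in\partial\Omega_*$ it has an exterior ball of radius $r_0$, with centre $y'=y-r_0n(y,s)$ for any $s\in Z_y$. The function $\Psi_y(x)=r_0^{-N}-|x-y'|^{-N}$ therefore satisfies
\begin{equation}\label{eq_barrier}
0\le\Psi_y(x)\le C|x-y|,\qquad-\nabla^2\Psi_y\ge c>0\qquad\text{on }\overline{\Omega_*},
\end{equation}
uniformly in $y$. This is enough to define a normal derivative at every boundary point, by an argument of Caffarelli (compare \cite[Lemma 11.17]{CS}). We write $\cH$ for Hausdorff measure.

\begin{lemma}\label{lem_normal}
Let $\varphi\ge0$ be a principal Dirichlet eigenfunction of a component of $\Omega_*$, with eigenvalue $\lambda$, extended by zero. Then $\varphi$ is Lipschitz. For each $x\in\partial\Omega_*$ there is a number $\partial_n\varphi(x)\ge0$ such that
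\begin{equation}\label{eq_expansion}
\varphi(x+z)=\partial_n\varphi(x)\,(z\cdot n(x,s))^++o(|z|)\qquad\text{for every }s\in Z_x.
\end{equation}
In particular, $n(x,\cdot)$ is constant on $Z_x$ if $\partial_n\varphi(x)>0$. Moreover $\cH(\partial\Omega_*)<\infty$, and
\begin{equation}\label{eq_measure}
\nabla^2\varphi+\lambda\varphi=\partial_n\varphi\;\cH|_{\partial\Omega_*}\qquad\text{in }\R^N.
\end{equation}
\end{lemma}
\begin{proof}
As $\varphi$ is bounded, \eqref{eq_barrier} gives $\varphi\le C\operatorname{dist}(\cdot,\partial\Omega_*)$. Interior gradient estimates then show that $\varphi$ is Lipschitz. Since $\varphi\geq 0$ solves the equation wherever it is positive, $\nu=\nabla^2\varphi+\lambda\varphi$ is a non-negative measure on $\partial\Omega_*$.

Fix $x$ and $s\in Z_x$, and put $n=n(x,s)$. Let $F$ be the radial solution of $\nabla^2F+\lambda F=0$ which vanishes, with unit radial derivative, on the corresponding exterior sphere. Let $V_r$ be the set of points outside this sphere and within distance $r$ of $x$. For small $r$, the number $c(r)=\sup_{V_r}\varphi/F$ is finite, and it decreases to some $c_0\ge0$ as $r\downarrow0$.

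Any locally uniform limit $\varphi_0$ of $\varphi(x+r_jz)/r_j$, with $r_j\to0$, satisfies $0\le\varphi_0(z)\le c_0(z\cdot n)^+$. Suppose that the second inequality is strict at $z_0$. Then $z_0\cdot n>0$, and by rescaling $r_j$ we may take $|z_0|=\frac12$. The function $c(r_j)F-\varphi$ is non-negative and superharmonic in $V_{r_j}$. For some $\delta>0$, it is at least $\delta r_j$ on the ball of radius $\delta r_j$ about $x+r_jz_0$. Hopf's barrier argument shows that it is at least $\delta'F$ on $V_{r_j/4}$, with $\delta'>0$ independent of $j$. So $c_0\le c(r_j)-\delta'$, which is false for large $j$. This proves \eqref{eq_expansion}. The coefficient is independent of $s$, since the left-hand side is.

Choose a contact normal $n_x$ at each $x\in\partial\Omega_*$. The exterior balls give $(y-x)\cdot n_x\ge-|y-x|^2/(2r_0)$ for $x,y\in\partial\Omega_*$. If $|x-y|\le r_0/2$ and both $n_x,n_y$ are within $\frac14$ of a unit vector $e$, it follows that $|(y-x)\cdot e|\le\frac12|y-x|$. So $\partial\Omega_*$ is covered by finitely many Lipschitz graphs. It therefore has finite $\cH$ measure, and density one almost everywhere.

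Since $\varphi$ is Lipschitz, balls of radius $r\le1$ have $\nu$-measure $O(r^{N-1})$, and so $\nu\ll\cH$. By \eqref{eq_expansion}, the rescalings of $\nu$ about $x$ converge to $\partial_n\varphi(x)$ times the surface measure on a hyperplane. Differentiation of measures now gives \eqref{eq_measure}.
\end{proof}

\begin{theorem}\label{thm_bounded}
Suppose that $\Omega_*\ne\emptyset$. There is a component $U$ of $\Omega_*$ with $\lambda(U)=\lambda(\Omega_*)$ such that, as $\omega\to\infty$,
\begin{equation}\label{eq_bounded}
\mu(\omega)=D\lambda(\Omega_*)-D\Theta\sqrt{\frac{4\pi D}{\omega}}+o(\omega^{-1/2}),\qquad
\Theta=\int_{\partial U}\beta(Z_x)\,(\partial_n\varphi_U)^2\,d\cH.
\end{equation}
Here $\varphi_U$ is the principal eigenfunction of $U$ with $\int\varphi_U^2=1$. Unless $\Omega(s)$ is independent of $s$, we have $\Theta>0$.
\end{theorem}
\begin{proof}
Write $\lambda=\lambda(\Omega_*)$, recall that $\mu\le D\lambda$, and normalise $\max\phi=1$.

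\emph{Step 1: $\phi=O(\eps)$ outside $\Omega_*$.} Let $M=\sup\{\phi(x,s):x\notin\Omega_*\}$. Consider $\phi-C\Psi_y$ on $\overline{\Omega_*}\times\R$. At an interior maximum we would have $\phi_s=0$, and so $-\nabla^2\phi\le\lambda$. For a large fixed $C$ this contradicts \eqref{eq_barrier}. Hence
\[
\phi(x,s)\le M+C\operatorname{dist}(x,\R^N\setminus\Omega_*)\qquad\text{for all }x,s.
\]
Given $x\notin\Omega_*$ and $s$, choose $t\in[1,2]$ with $x\notin\Omega(s+t)$. By \eqref{eq_FK} and \eqref{eq_half},
\[
\phi(x,s)\le e^{2\mu T}\bigl((\tfrac12+o(1))M+C\eps\bigr).
\]
Since $\mu T\to0$, taking the supremum gives $M=O(\eps)$.

\emph{Step 2: approximation by an eigenfunction of $\Omega_*$.} The Dirichlet Laplacian $\nabla_*^2$ of $\Omega_*$ has compact resolvent. Its first eigenspace is spanned by the normalised eigenfunctions $\varphi_i\ge0$ of the finitely many components $U_i$ with $\lambda(U_i)=\lambda$. Let $\varphi^\eps$ be the projection of $\phi(\cdot,0)$ onto this space.

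For small $T$ and any $s$, choose $t\in[1,2]$ with $s+t/T\in\mathbb Z$. Stopping the Brownian motion on $\partial\Omega_*$ and using Step 1, we get
\[
\phi(\cdot,s)=e^{t(\mu+D\nabla_*^2)}\phi(\cdot,0)+O(\eps)\qquad\text{uniformly on }\Omega_*.
\]
On the orthogonal complement of the eigenspace, this operator has $L^2$ norm at most a constant less than $1$. Taking $s=0$, we find that $\|\phi(\cdot,0)-\varphi^\eps\|_2=O(\eps)$ and $(1-e^{t(\mu-D\lambda)})\|\varphi^\eps\|_2=O(\eps)$.

The operator is also uniformly bounded from $L^2$ to $L^\infty$, so $\phi(\cdot,s)=e^{t(\mu-D\lambda)}\varphi^\eps+O(\eps)$ uniformly. As $\max\phi=1$, the norm of $\varphi^\eps$ is bounded away from zero. Therefore
\begin{equation}\label{eq_step2}
\lambda-\mu/D=O(\eps),\qquad \phi(x,s)=\varphi^\eps(x)+O(\eps)\quad\text{uniformly on }\R^{N+1}.
\end{equation}
From now on we take any sequence $\eps\to0$ along which $(\lambda-\mu/D)/\eps\to\Theta'$ and $\varphi^\eps\to\varphi=\sum b_i\varphi_i$. Here $b_i\ge0$ and $\varphi\ne0$. Put $\partial_n\varphi=\sum b_i\partial_n\varphi_i$.

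\emph{Step 3: boundary values.} Let $x\in\partial\Omega_*$, and define $\tau_s$ using $Z=Z_x$. We claim that
\begin{equation}\label{eq_step3}
\phi(x,s)/\eps\to\partial_n\varphi(x)\,\E|B_{\tau_s}|.
\end{equation}
Both sides vanish if $s\in Z_x$, so let $s\notin Z_x$. Fix $s_1\in Z_x$ and take $B=W\cdot n(x,s_1)$. For $m\in\mathbb N$, let $G_\eps$ be the event of survival up to $t=m$. By \eqref{eq_FK}, \eqref{eq_step2} and \eqref{eq_expansion},
\[
\limsup_{\eps\to0}\Bigl|\frac{\phi(x,s)}\eps-\partial_n\varphi(x)\,\E[B_m^+;G_\eps]\Bigr|\le C\limsup_{\eps\to0}\PP(G_\eps),
\]
with $C$ independent of $m$. By Lemma \ref{lem_path}, the last upper limit is at most the probability that $B\ge0$ on $(s_1-s+\mathbb Z)\cap[0,m]$. This tends to zero as $m\to\infty$, which proves \eqref{eq_step3} when $\partial_n\varphi(x)=0$.

If $\partial_n\varphi(x)>0$, then all the contact normals at $x$ agree. The minimum of $B$ over $(Z_x-s)\cap[0,m]$ is almost surely non-zero, because it is the Gaussian value at the first contact time plus an independent variable. So Lemma \ref{lem_path} gives $\one_{G_\eps}\to\one_{\{\tau_s>m\}}$ almost surely. Now let $m\to\infty$ and use Lemma \ref{lem_beta}.

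\emph{Step 4: conclusion.} The average $\bar\phi=\int_0^1\phi\,ds$ is Lipschitz, and by periodicity $-D\nabla^2\bar\phi=\mu\bar\phi$ in $\Omega_*$. Test this equation with $\varphi_i$, and test \eqref{eq_measure} with $\bar\phi$. The result is
\[
\Bigl(\lambda-\frac\mu D\Bigr)\int\bar\phi\,\varphi_i\,dx=\int_{\partial\Omega_*}\bar\phi\;\partial_n\varphi_i\,d\cH.
\]
For $i\ne j$ we have $\varphi_i\varphi_j=0$, and so $\partial_n\varphi_i\,\partial_n\varphi_j=0$ by \eqref{eq_expansion}. Divide by $\eps$ and use \eqref{eq_step3}, Step 1 and dominated convergence. This gives $\Theta'b_i=\Theta_ib_i$, where $\Theta_i$ is the integral in \eqref{eq_bounded} for $U=U_i$.

Thus every limit point of $(\lambda-\mu/D)/\eps$ is one of the finitely many $\Theta_i$. This function of $\eps$ is bounded and continuous, so its limit points form an interval. Hence it converges.

Finally, if the domain moves then $U\ne\Omega(s_1)$ for some $s_1$. By connectedness there is a point $x_1\in\partial U\cap\Omega(s_1)$. Near $x_1$ we have $Z_x\neq\R$, so $\beta(Z_x)>0$. If $\partial_n\varphi_U$ vanished almost everywhere near $x_1$, then \eqref{eq_measure} and $\varphi_U(x_1)=0$ would contradict the strong maximum principle. So $\Theta>0$.
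\end{proof}

\begin{remark}
If $\lambda(\Omega_*)$ is simple, and in particular if $\Omega_*$ is connected, there is only one choice of $U$. If also almost every point of $\partial U$ is touched once per period, then $\Theta=\beta_0\int_{\partial U}(\partial_n\varphi_U)^2d\cH$.
\end{remark}

\subsection{The critical case}
For a Borel set $G$ of continuous paths $[0,1]\to\R^N$, define an operator on $L^2(\R^N)$ by
\[
P_Gv(y)=\E[v(y+W_1);\ y+W\in G].
\]
Its kernel is the Gaussian kernel multiplied by the probability that a Brownian bridge belongs to $G$. Let $\one_R$ be the indicator function of $[-R,R]^N$. Let $\rho(G)$ be the supremum over $R$ of the spectral radius of the Hilbert--Schmidt operator $\one_RP_G\one_R$. The spectral radius is monotone in non-negative kernels, so $\rho$ is monotone in $G$. Put
\[
G(x,\eps)=\{y:\ x+\eps y(s)\in\Omega(s)\text{ for }0\le s\le1\}.
\]

\begin{lemma}\label{lem_rho}
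For every $x$ we have $\rho(G(x,\eps))=e^{-\mu T}$. If each path in $G$ belongs to $G(x^j,\eps_j)$ for all large $j$, then $\limsup\mu T\le-\log\rho(G)$ along the sequence $\eps_j$.
\end{lemma}
\begin{proof}
The kernel of $P_{G(x,\eps)}$ vanishes unless both arguments lie in the bounded set where $\Phi(y)=\phi(x+\eps y,0)$ is positive. By \eqref{eq_FK}, $\Phi$ is an eigenfunction with eigenvalue $e^{-\mu T}$. If $v$ is an eigenfunction of the adjoint with eigenvalue $z\ne0$, then $|z|\int|v|\Phi\le e^{-\mu T}\int|v|\Phi$. This proves the first claim.

By dominated convergence, $\one_RP_{G\cap G(x^j,\eps_j)}\one_R\to\one_RP_G\one_R$ in Hilbert--Schmidt norm. The second claim follows from monotonicity and the continuity of the spectral radius on compact operators.
\end{proof}

For $x\in\Gamma$, replace the domain by its tangent half-spaces at the contact times, and define
\[
G_x=\{y:\ y(s)\cdot n(x,s)>0\text{ for all }s\in Z_x\cap[0,1]\},\qquad\kappa(x)=-\log\rho(G_x).
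\]

\begin{theorem}\label{thm_linear}
Suppose that $\Omega_*=\emptyset$ and $\Gamma\ne\emptyset$. Then
\[
\frac{\log2}{2\pi}\le\liminf_{\omega\to\infty}\frac{\mu(\omega)}\omega\le\limsup_{\omega\to\infty}\frac{\mu(\omega)}\omega\le\inf_{x\in\Gamma}\frac{\kappa(x)}{2\pi}<\infty.
\]
If every $\Omega(s)$ is convex, then $\kappa$ is constant on $\Gamma$, $\mu(\omega)\ge\kappa\omega/(2\pi)$ for all $\omega$, and $\mu(\omega)/\omega\to\kappa/(2\pi)$.
\end{theorem}
\begin{proof}
Let $(x,s)$ be a maximum point of $\phi$, and choose $t\in(0,1]$ with $x\notin\Omega(s+t)$. Then \eqref{eq_FK} and \eqref{eq_half} give $1\le e^{\mu T}(\frac12+o(1))$, which is the lower bound.

For $x\in\Gamma$, Lemmas \ref{lem_path} and \ref{lem_rho} give $\limsup\mu T\le\kappa(x)$. The set $G_x$ contains every path at uniform distance less than $1$ from the loop $s\mapsto n(x,s)$. So the kernel of $P_{G_x}$ has a positive lower bound when both arguments are close to $n(x,0)$. Hence $\kappa(x)<\infty$.

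In the convex case $G(x,\eps)\subset G_x$, so $\mu T\ge\kappa(x)$ for every $\omega$ and every $x\in\Gamma$. The remaining claims follow.
\end{proof}

\begin{example}\label{ex_hankel}
Let $N=1$ and $G^0=\{y:y(0)>0,\ y(\frac12)<0,\ y(1)>0\}$. Let $H$ be the self-adjoint Hilbert--Schmidt operator on $L^2(0,\infty)$ with kernel $(2\pi)^{-1/2}e^{-(y+z)^2/2}$. After a rescaling, $P_{G^0}$ is $H^2$. Therefore
\[
-\log\rho(G^0)=\kappa_0:=-2\log\|H\|.
\]
Direct integration gives $\operatorname{tr}H^2=\frac1{4\pi}$. Also $\operatorname{tr}H^3=\frac1{16}-\frac3{8\pi}\arcsin\frac13$, since it is half the probability that three centred Gaussian variables with correlations $-\frac13$ are all positive. From $\operatorname{tr}H^3/\operatorname{tr}H^2\le\|H\|\le(\operatorname{tr}H^2)^{1/2}$ we get $2.53<\kappa_0<2.58$.
\end{example}

The convergence in Theorem \ref{thm_linear} does not extend to all smooth domains.

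\begin{theorem}\label{thm_nolimit}
Let $N\ge2$ and let $m\ge3$ be odd. There is a $C^\infty$ periodic domain in $\R^N$, with $\Omega_*=\emptyset$ and $\Gamma\ne\emptyset$, for which
\[
\liminf_{\omega\to\infty}\mu T\le\kappa_0<2m\log2\le\limsup_{\omega\to\infty}\mu T.
\]
\end{theorem}
\begin{proof}
Choose a smooth $\chi:(0,\infty)\to[0,1]$ with $\chi(256u)=\chi(u)$, $\chi=0$ on $[\frac14,4]$, and $\chi(16)=1$. Writing $u=x_1^{-2}$, define
\[
g(x_1)=e^{-u},\qquad b(x_1)=e^{-u/2}\chi(u),\qquad F(x_1,s)=\bigl(1+g-b\sin^22\pi s\bigr)\cos2\pi ms.
\]
The functions $g$ and $b$ are smooth and vanish to infinite order at $x_1=0$. Let $\Omega_0\subset\{|x_N|<1\}$ be a smooth bounded domain which agrees with this slab near the $x_N$-axis. Put
\[
\Omega(s)=\{x:\ x-F(x_1,s)e_N\in\Omega_0\}.
\]
Then $\Omega(0)\subset\{x_N>g\}$ and $\Omega(\frac12)\subset\{x_N<-g\}$, so $\Omega_*=\emptyset$. Also $0\in\Gamma$.

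First take $u_j=16\cdot256^j$, $\eps=e^{-3u_j/4}$ and $x^j=u_j^{-1/2}e_1$. Let $y$ belong to $G=\{y:y_N\in G^0\}$. Along the path $x^j+\eps y(s)$ we have, uniformly, $g=o(\eps)$, $b\to0$ and $b/\eps\to\infty$. Hence $|\eps y_N(s)-F|<1$ on $[0,1]$ for large $j$. Indeed, near $s=0,\frac12,1$ this follows from the sign of $y_N$, and elsewhere from the term $b\sin^22\pi s$. So Lemma \ref{lem_rho} applies.

The operator $\one_RP_G\one_R$ is a tensor product. Its factors in $y_1,\dots,y_{N-1}$ are truncated heat operators, whose spectral radii tend to $1$ as $R\to\infty$. So $\rho(G)=\rho(G^0)$, and $\limsup\mu T\le\kappa_0$ along this sequence.

Next take $u_j=256^j$ and $\eps=e^{-u_j}$. Now
\[
g\ge\eps^{1/2}\ \text{ for }|x_1|\ge\sqrt2\,u_j^{-1/2},\qquad b\le\eps^2\ \text{ for }|x_1|\le2u_j^{-1/2}.
\]
Let $x$ maximise $\phi(\cdot,0)$, and let $Y=x+\eps W$. By \eqref{eq_FK}, $e^{-\mu T}$ is at most the probability that $Y$ survives on $[0,1]$. The two regions overlap in a width much larger than $\eps$. So one of them, depending on $x$, contains $Y$ throughout $[0,1]$ with probability $1-o(1)$.

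In the first region, survival requires $Y_N(0)-Y_N(\frac12)>2\eps^{1/2}$, which has probability $o(1)$. In the second it requires $(-1)^iY_N(\frac i{2m})>-\eps^2$ for $0\le i\le2m$, and hence
\[
(-1)^i\Bigl(Y_N\bigl(\tfrac i{2m}\bigr)-Y_N\bigl(\tfrac{i-1}{2m}\bigr)\Bigr)>-2\eps^2\qquad\text{for }1\le i\le2m.
\]
These events are independent, and each has probability $\frac12+o(1)$. So $e^{-\mu T}\le2^{-2m}+o(1)$ along this sequence.
\end{proof}

\subsection{Domains whose closures have no common point}
Let $\cE$ be the infimum of $\cK$ over all flows. We call a flow \emph{minimising} if $\cK=\cE$.

\begin{lemma}\label{lem_compact}
If $\cK(\gamma_j)\to\cE$, then a subsequence can be realised on one probability space so that $\gamma_j\to\gamma$ locally uniformly almost surely, $\av{|\dot\gamma_j-\dot\gamma|^2}\to0$, and $\gamma$ is a minimising flow. We have $\cE=0$ if and only if $\Gamma\ne\emptyset$. Moreover, there is a constant $C$ such that
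\begin{equation}\label{eq_action}
m\cE-C\le\min\Bigl\{\int_0^m|\dot y|^2ds:\ y\text{ admissible on }[0,m]\Bigr\}\le m\cE\qquad\text{for all }m\in\mathbb N.
\end{equation}
\end{lemma}
\begin{proof}
The bound on $\cK$ makes the laws tight in $C(\R;\R^N)$, and Skorokhod's theorem gives an almost surely convergent realisation. The derivatives converge weakly in $L^2(\PP\times[0,1])$. So the limit is a flow with $\cE\le\cK(\gamma)\le\lim\cK(\gamma_j)=\cE$, and the convergence is strong. In particular, $\cE=0$ exactly when there is a constant admissible path.

The upper bound in \eqref{eq_action} follows by averaging over a minimising flow. For the lower bound, note that any two points of $\overline{\Omega_0}$ are joined in $\overline{\Omega_0}$ by a path of bounded length. Using $X$, we can therefore extend $y$ to an admissible path of period $m+1$, adding at most $C$ to the integral. A uniformly random integer shift of this path is a flow, so $(m+1)\cE\le\int_0^m|\dot y|^2+C$.
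\end{proof}

Along an admissible path we write $r=d(\gamma,s)$, $n=n(\gamma,s)$ and
\[
q=d_{ss}+2\dot\gamma\cdot\nabla d_s+\dot\gamma\cdot(\operatorname{Hess}d)\dot\gamma,
\]
so that $|q|\le C(1+|\dot\gamma|^2)$. Since $\dot r=d_s+n\cdot\dot\gamma$, every scalar function $k\in H^1_{loc}$ satisfies
\begin{equation}\label{eq_key}
\dot\gamma\cdot\frac{d}{ds}(kn)=\dot k\dot r+kq-\frac d{ds}(k\,d_s).
\end{equation}

\begin{lemma}\label{lem_EL}
Let $\gamma$ be a minimising flow. Almost surely $\dot\gamma$ is locally absolutely continuous, and almost everywhere
\begin{equation}\label{eq_EL}
\ddot\gamma=-\sigma n,\qquad\sigma:=q\one_{\{r=0\}}\ge0,\qquad\ddot r=q\one_{\{r>0\}}.
\end{equation}
Moreover $\dot\gamma(s)$, and hence $\sigma$, agrees almost everywhere with a Borel function of $(\gamma(s),s)$.
\end{lemma}
\begin{proof}
Let $\Delta\ge0$ be the expected excess of $\int_0^m|\dot\gamma|^2$ over the minimum among admissible paths with the same endpoints. Replace $\gamma$ by such a minimiser on each of $j$ consecutive intervals of length $m$. Then \eqref{eq_action} gives $jm\cE-j\Delta\ge jm\cE-C$, so $\Delta=0$. Thus almost every path minimises the action on every bounded interval. Fix such a path.

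On $\{r>0\}$ we have $\ddot\gamma=0$. Consider an open interval on which $r<r_0$. Let $Y\in H^1$ be compactly supported in it, and put $k=Y\cdot n$. If $k\ge0$, then by \eqref{eq_taylor} the path $\gamma+tY+Ct^2|Y|^2n$ is admissible for a large $C$ and all small $t>0$. Hence $\int\dot\gamma\cdot\dot Y\ge0$. For general $Y$, we apply this to $\pm(Y-kn)$ and use \eqref{eq_key} to get
\[
\int\dot\gamma\cdot\dot Y=\int(\dot k\dot r+kq).
\]
So $\nu=q-\ddot r$ is a non-negative measure carried by $\{r=0\}$, and $\ddot\gamma=-n\nu$.

We now use the truncation which is standard for obstacle problems. For $k\ge0$, test $\nu$ with $k\min(r/\delta,1)$:
\[
0=\int\min(r/\delta,1)(\dot k\dot r+kq)+\frac1\delta\int_{\{r<\delta\}}k\dot r^2.
\]
Letting $\delta\to0$ gives $\int_{\{r>0\}}(\dot k\dot r+kq)\le0$. As $\dot r=0$ almost everywhere on $\{r=0\}$, we obtain $\int k\,d\nu\le\int_{\{r=0\}}kq$. So $\nu$ is absolutely continuous. Then $\ddot r=0$ almost everywhere on $\{r=0\}$, and \eqref{eq_EL} follows.

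For the last claim, let $V(\gamma(s),s)$ be the conditional expectation of $\dot\gamma(s)$ given $(\gamma(s),s)$ on $\PP\times[0,1]$, and extend $V$ periodically. The laws of $\gamma(s)$ solve the continuity equation with velocity $V$. The superposition principle \cite[Theorem 8.2.1]{AGS} states that a weakly continuous probability solution on $[0,m]$, with square-integrable velocity, consists of the marginals of a random solution of $\dot y=V(y,s)$. These paths are almost surely admissible, so $m\av{|V|^2}\ge m\cE-C$ for every $m$. Therefore $\av{|\dot\gamma-V|^2}=\cE-\av{|V|^2}\le0$.
\end{proof}

\begin{theorem}\label{thm_quadratic}
The minimum
\[
\cA=\min\bigl\{\av{|\ddot\gamma|^{2/3}}:\gamma\text{ is a minimising flow}\bigr\}
\]
is attained, and the expansion \eqref{eq_quadratic} holds as $\omega\to\infty$. If $\Gamma=\emptyset$, then $\cE>0$ and $\cA>0$.
\end{theorem}
\begin{proof}
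Put $h=\eps^{4/3}$ and $Q_\eps=h^2(\mu/D-\eps^{-4}\cE)$. Then \eqref{eq_quadratic} says that $Q_\eps\to2^{2/3}a_1\cA$. For $0<\delta<r_0/2$, let $\eta:\R\to[0,1]$ be smooth, with $\eta(r)=1$ for $r\le\delta$ and $\eta(r)=0$ for $r\ge2\delta$. By the last claim of Lemma \ref{lem_EL}, for each minimising flow there are smooth periodic functions $g(x,s)\ge0$ for which
\begin{equation}\label{eq_g}
\av{|\sigma-g|\one_{\{r=0\}}}\quad\text{is arbitrarily small.}
\end{equation}

\emph{Upper bound.} Let $\gamma$ be any minimising flow, and let $b(x,s)>0$ be smooth and periodic. Let $\xi_0$ be a random variable with density $v^2$, where $v\in C_c^\infty(0,\infty)$. Let $\xi$ be a random vector whose density is the square of an even function in $C_c^\infty(\R^N)$. Take $\gamma,\xi_0,\xi$ independent, and set
\[
\tilde\gamma=\gamma+h\xi_0\,b(\gamma,s)\,n+\eps M\xi,\qquad M=I-(1-\eps)\eta(r)\,n\otimes n.
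\]
Where $r\le\delta$ we have $n\cdot M\xi=O(\eps)$, so $d(\tilde\gamma,s)\ge h\xi_0b-O(\eps^2)>0$ for small $\eps$. Where $r>\delta$, admissibility is clear. Thus $\tilde\gamma$ is a flow.

We have $\E\xi=0$, and $\av{\dot\gamma\cdot\frac d{ds}(bn)}=\av{\sigma b}$ by \eqref{eq_EL} and stationarity. Therefore
\[
\cK(\tilde\gamma)=\cE+2h\av{\sigma b}\int zv^2\,dz+O(\eps^2).
\]
To estimate $\cI$, note that for each unit vector $e$ the functional $I_e(p)=\int|\partial_e\sqrt p|^2=\frac14\int(\partial_ep)^2/p$ is convex in the density $p$. So we may condition on $\gamma(s)$. If $Me=e$, then conditioning also on $\xi_0$ gives $I_e\le C\eps^{-2}$. This covers all $e$ when $r\ge2\delta$, and all $e\perp n$ when $r<2\delta$. In the latter case, the density is a convolution in the direction $n$ with the density of $hb\xi_0$. Differentiating that factor and using the Cauchy--Schwarz inequality gives $I_n\le(hb)^{-2}\int v'^2$.

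Since $h^3=\eps^4$ and $h^2\eps^{-2}\to0$, Theorem \ref{thm_var} now yields
\[
\limsup Q_\eps\le\av{b^{-2}\one_{\{r<2\delta\}}}\int v'^2\,dz+2\av{\sigma b}\int zv^2\,dz.
\]
Let $\delta\to0$, and let $v$ approach the normalised function $\operatorname{Ai}(z-a_1)$. This is the Dirichlet ground state of $-\partial_z^2+z$ on $(0,\infty)$, and by scaling it has $\int v'^2=a_1/3$ and $\int zv^2=2a_1/3$. The bound becomes $\frac{a_1}3\av{(b^{-2}+4\sigma b)\one_{\{r=0\}}}$. Take $b=(2g+\theta)^{-1/3}$, let $g\to\sigma$ as in \eqref{eq_g}, and then let $\theta\downarrow0$. We obtain
\begin{equation}\label{eq_upper}
\limsup Q_\eps\le a_1\av{(2\sigma)^{2/3}}\qquad\text{for every minimising flow.}
\end{equation}

\emph{Lower bound.} Take a sequence along which $Q_\eps$ tends to its lower limit. Let $\gamma_\eps$ attain \eqref{eq_var}, with density $u^2$ and averages $\av\cdot_\eps$. By \eqref{eq_upper}, $\cK(\gamma_\eps)\to\cE$. So we may assume that $\gamma_\eps$ converges to a minimising flow $\gamma$ as in Lemma \ref{lem_compact}. Averages of continuous functions of $(\gamma_\eps,\dot\gamma_\eps,s)$, with at most quadratic growth, then converge.

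Fix $R>0$ and $g$. We push the paths towards the boundary by taking $k=-\eta(r)\min(r,Rh)$. The random path $\gamma_\eps+kn$ is a flow, so by \eqref{eq_key},
\[
\cE\le\cK(\gamma_\eps)+\av{2\dot k\dot r+\dot k^2+2kq}_\eps+O(h^2).
\]
On $\{r\le Rh\}$ we have $2\dot k\dot r+\dot k^2=-\dot r^2\le0$, and elsewhere $\dot k=-Rh\eta'(r)\dot r$. Since $Q_\eps=h^2\cI(\gamma_\eps)+h^{-1}(\cK(\gamma_\eps)-\cE)$, it follows that
\begin{equation}\label{eq_lower}
Q_\eps\ge h^2\cI(\gamma_\eps)+\av{2g\eta\min(r/h,R)}_\eps-2R\av{\eta|q-g|}_\eps+2R\av{\eta'\dot r^2}_\eps-O(h).
\end{equation}

For $p\ge0$, consider $-\partial_z^2+2pz$ on $(0,R)$, with a Dirichlet condition at $0$ and a Neumann condition at $R$. Let $E_R(p)$ be the smaller of its first eigenvalue and $2pR$. Then $E_R\ge0$ is Lipschitz, $E_R(0)=0$, and $E_R(p)\to a_1(2p)^{2/3}$ as $R\to\infty$.

In the layer $0<d<Rh$, write $x=y+hz\,n(y,s)$ with $y\in\partial\Omega(s)$. The volume element is $h(1+O(h))\,dz\,d\cH(y)$. Also $h|\nabla u|\ge|\partial_zu|$, $g=g(y,s)+O(h)$, and $u=0$ at $z=0$. Applying the one-dimensional eigenvalue inequality on each normal gives
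\[
\int_{\{0<d<Rh\}}\Bigl(h^2|\nabla u|^2+2g\frac dhu^2\Bigr)dx\ge\int_{\{0<d<Rh\}}\bigl(E_R(g)-O(h)\bigr)u^2\,dx.
\]
Outside the layer we use $2gR\ge E_R(g)$. So the first two terms in \eqref{eq_lower} add up to at least $\av{\eta E_R(g)}_\eps-O(h)$.

Now let $\eps\to0$. For the limit flow, $\av{\eta'\dot r^2}=-\av{\eta q\one_{\{r>0\}}}$ by \eqref{eq_EL} and stationarity. This tends to zero with $\delta$, by dominated convergence. Letting $\delta\to0$ therefore gives
\[
\liminf Q_\eps\ge\av{(E_R(g)-2R|\sigma-g|)\one_{\{r=0\}}}.
\]
Let $g\to\sigma$ as in \eqref{eq_g}, and then let $R\to\infty$ using Fatou's lemma. We find that $\liminf Q_\eps\ge a_1\av{(2\sigma)^{2/3}}$ for this particular minimising flow.

Since $\sigma=|\ddot\gamma|$, comparison with \eqref{eq_upper} shows that this flow attains $\cA$ and that $Q_\eps\to2^{2/3}a_1\cA$. If $\cA=0$, its paths are affine and bounded on $\R$. They are then constant, so $\Gamma\ne\emptyset$. The claim about $\cE$ is in Lemma \ref{lem_compact}.
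\end{proof}

\begin{corollary}\label{cor_convex}
Suppose that every $\Omega(s)$ is convex, and let $y$ minimise $\int_0^1|\dot y|^2ds$ among $1$-periodic admissible paths. Then $\cE=\int_0^1|\dot y|^2ds$ and $\cA=\int_0^1|\ddot y|^{2/3}ds$.
\end{corollary}
\begin{proof}
If $\gamma$ is a minimising flow, then $\E\gamma$ is a $1$-periodic admissible path, and so is itself a flow. By Jensen's inequality it is minimising, and $\dot\gamma=\E\dot\gamma$ almost surely. Any two periodic minimisers have the same derivative, by strict convexity.
\end{proof}

\begin{remark}
Theorem \ref{thm_var} and Poincar\'e's inequality also give, for every $\omega>0$,
\[
\mu(\omega)\ge D\int_0^1\lambda(\Omega(s))\,ds+\frac{\cE}{4D}\Bigl(\frac\omega{2\pi}\Bigr)^2.
\]
This adds a term to the bound of \cite[Theorem 1]{All}. By Theorem \ref{thm_quadratic}, its coefficient is the best possible.
\end{remark}

\section{Moving intervals}\label{sec_examples}
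We return to the setting of \cite[Theorem 6]{All}.

\begin{corollary}
Let $\Omega(s)$ be the interval \eqref{eq_interval}, where $A_0,L_0>0$, the functions $a$ and $l>0$ are $1$-periodic and $C^{2+\alpha}$, and $a$ is non-constant. Define
\[
C_*=\min\Bigl\{\frac{l(s)}{\max a-a(s)}:\ a(s)<\max a\Bigr\}.
\]
\begin{enumerate}
\item If $A_0/L_0<C_*$, then $\Omega_*$ is an interval $(x_-,x_+)$ of length $L_*>0$, and
\[
\mu(\omega)=\frac{D\pi^2}{L_*^2}-\frac{2D\pi^2}{L_*^3}\bigl(\beta(Z_{x_-})+\beta(Z_{x_+})\bigr)\sqrt{\frac{4\pi D}\omega}+o(\omega^{-1/2}).
\]
\item If $A_0/L_0=C_*$, then $\mu(\omega)/\omega\to\kappa(A_0\max a)/(2\pi)\in(0,\infty)$.
\item If $A_0/L_0>C_*$, then \eqref{eq_quadratic} holds, with $\cE,\cA>0$ given by Corollary \ref{cor_convex}.
\end{enumerate}
\end{corollary}
\begin{proof}
The number $L_*=\min(A_0a+L_0l)-A_0\max a$ is positive, zero and negative in the three cases respectively. Apply Theorems \ref{thm_bounded}, \ref{thm_linear} and \ref{thm_quadratic}. In the first case $(\partial_n\varphi_U)^2=2\pi^2/L_*^3$ at both endpoints.
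\end{proof}

\begin{example}
Consider the interval $A_0\sin\omega t<x<A_0\sin\omega t+L_0$ of \cite[Example 4]{All}, for which $C_*=\frac12$.

If $0<A_0<L_0/2$, then each endpoint of $\Omega_*$ is touched once per period, so
\[
\mu(\omega)=\frac{D\pi^2}{(L_0-2A_0)^2}\Bigl(1-\frac{4\beta_0}{L_0-2A_0}\sqrt{\frac{4\pi D}\omega}\Bigr)+o(\omega^{-1/2}).
\]

If $A_0=L_0/2$, then the two contacts are half a period apart. By Example \ref{ex_hankel}, $\mu(\omega)/\omega\to\kappa_0/(2\pi)$. This limit lies between $0.40$ and $0.42$, and does not depend on $D$ or $L_0$.

If $A_0>L_0/2$, let $\theta_0\in(0,\frac\pi2)$ be the unique solution of
\[
\sin\theta_0-\theta_0\cos\theta_0=\frac{L_0}{2A_0}.
\]
Put $\theta=\omega t$, and translate the interval to $|x-A_0\sin\theta|<L_0/2$. Define
\[
y=A_0\theta\cos\theta_0\ \text{ for }|\theta|\le\theta_0,\qquad y=A_0\sin\theta-\tfrac12L_0\ \text{ for }\theta_0\le\theta\le\pi-\theta_0,
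\]
and extend by $y(\theta+\pi)=-y(\theta)$. This path is $C^1$ and admissible. Its second derivative is negative only on the lower endpoint, and positive only on the upper one. So every periodic admissible $z$ satisfies $\int y'(z-y)'=-\int y''(z-y)\ge0$, and $y$ is the minimiser. Corollary \ref{cor_convex} gives
\[
\mu(\omega)=\frac{A_0^2\omega^2}{8\pi D}\bigl(\pi+2\theta_0\cos2\theta_0-\sin2\theta_0\bigr)
+\frac{2a_1}\pi\Bigl(\frac{A_0^2\omega^4}{4D}\Bigr)^{1/3}\int_{\theta_0}^{\pi/2}(\sin\theta)^{2/3}d\theta+o(\omega^{4/3}).
\]
In particular, in the range $\frac12\le A_0/L_0\le\frac4\pi$ the growth is linear at the left endpoint and quadratic everywhere else.
\end{example}

\section{Nonlinear equation at large frequency}\label{sec_nonlinear}
Let $f$ be Lipschitz, with $f(0)=f(K)=0$ for some $K>0$, with $f'(0)>0$, and with $f(k)/k$ non-increasing. Consider \eqref{eq_psi} with non-trivial initial values in $[0,K]$. It is proved in \cite[Section 5]{All} that $\psi\to0$ if $f'(0)<\mu$, and that $\psi$ converges to a unique positive periodic solution if $f'(0)>\mu$.

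\begin{corollary}
Suppose that $\Omega(s)$ is not independent of $s$. If $\Omega_*\ne\emptyset$ and $f'(0)\ge D\lambda(\Omega_*)$, then $\psi$ converges to a positive periodic solution for every $\omega>0$. In all other cases, $\psi\to0$ whenever $\omega$ is sufficiently large.
\end{corollary}
\begin{proof}
If $\Omega_*\ne\emptyset$, then by Theorem \ref{thm_bounded} the non-decreasing function $\mu(\omega)$ tends to $D\lambda(\Omega_*)$ and never reaches it. If $\Omega_*=\emptyset$, then $\mu(\omega)\to\infty$ by Theorems \ref{thm_linear} and \ref{thm_quadratic}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{All} J. Allwright, Reaction-diffusion problems on time-periodic domains, arXiv:2210.11516.
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BMN} B. Bogosel, I. Mazari-Fouquer and G. Nadin, Optimisation of space-time periodic eigenvalues, arXiv:2501.02900.
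\bibitem{CS} L. Caffarelli and S. Salsa, \emph{A Geometric Approach to Free Boundary Problems}, American Mathematical Society, 2005.
\bibitem{CL} A. Castro and A. C. Lazer, Results on periodic solutions of parabolic equations suggested by elliptic theory, \emph{Boll. Un. Mat. Ital. B} (6) 1 (1982).
\bibitem{Che} H. Chernoff, Sequential tests for the mean of a normal distribution IV (discrete case), \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{FS} P. L. Ferrari and H. Spohn, Constrained Brownian motion: fluctuations away from circular and parabolic barriers, \emph{Ann. Probab.} 33 (2005).
\bibitem{GLR} I. Gentil, C. L\'eonard and L. Ripani, About the analogy between optimal transport and minimal entropy, arXiv:1510.08230.
\bibitem{GM} E. Gobet and S. Menozzi, Stopped diffusion processes: boundary corrections and overshoot, \emph{Stochastic Process. Appl.} 120 (2010).
\bibitem{Hsu} P. Hsu, Short-time asymptotics of the heat kernel on a concave boundary, \emph{SIAM J. Math. Anal.} 20 (1989), 1109--1127.
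\bibitem{IK} N. Ikeda and S. Kusuoka, Short time asymptotics for fundamental solutions of diffusion equations, Lecture Notes in Mathematics 1322, Springer, 1988, 37--49.
\bibitem{LLPZ} S. Liu, Y. Lou, R. Peng and M. Zhou, Monotonicity of the principal eigenvalue for a linear time-periodic parabolic operator, \emph{Proc. Amer. Math. Soc.} 147 (2019).
\bibitem{Mat} J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \emph{Math. Z.} 207 (1991).
\bibitem{Nad} G. Nadin, The principal eigenvalue of a space-time periodic parabolic operator, \emph{Ann. Mat. Pura Appl.} 188 (2009).
\bibitem{Sie} D. Siegmund, Corrected diffusion approximations in certain random walk problems, \emph{Adv. in Appl. Probab.} 11 (1979).
\end{thebibliography}
\end{document}
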